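\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sub}[1]{\operatorname{Sub}_{#1}}

\begin{document}

\title{A Remark on the Connectivity of Finite Subset Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kallel and Sjerve proved that the $n$-th finite subset space of an
$r$-connected complex is $(r+1)$-connected when $n\geq 3$. This note
gives a direct proof, which contracts the $(r+1)$-skeleton cell by
cell. It uses no homology and no symmetric products, and the
fundamental group needs no separate treatment.
\end{abstract}

\maketitle

\section{Statement of Results}

For a space $X$, let $\sub{n}X$ be the set of its non-empty subsets
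with at most $n$ elements, with the quotient topology given by
$$q: X^n\longrightarrow\sub{n}X,\qquad
(x_1,\ldots,x_n)\longmapsto\{x_1,\ldots,x_n\}.$$
Our purpose is to give a short proof of the connectivity theorem of
Kallel and Sjerve \cite[Theorem 1.1]{ks}.

\begin{theorem}\label{main}
Let $X$ be an $r$-connected simplicial complex, finite or not, or any
$r$-connected space of the homotopy type of a CW complex, where
$r\geq 0$. Then $\sub{n}X$ is $(r+1)$-connected for every $n\geq 3$.
\end{theorem}

In \cite{ks} the theorem is stated for $r\geq 1$. The case $r=0$,
simple connectivity, is proved there first, from van Kampen's theorem
and the fundamental groups of symmetric products. The rest is a
homological induction on $n$. It draws on a cell structure for
$\sub{n}X$, the connectivity of the fat diagonal, Nakaoka's theorem on
the low-dimensional homology of symmetric products, a theorem of Handel
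\cite{handel}, and the Hurewicz theorem.

The shortest earlier proof we know is that of Mostovoy and Sadykov
\cite{ms}, who establish Tuffley's conjecture that $\sub{n}X$ is
$(n+r-2)$-connected. They start from simple connectivity and from
Tuffley's homology calculation for graphs \cite{graphs}. One
Mayer--Vietoris induction leads from graphs to wedges of spheres, and a
second, due to Tuffley \cite{tuffley}, leads from there to general
complexes. If only Theorem \ref{main} is wanted, the calculation for
graphs can be dropped. Both inductions remain, as do the Hurewicz
theorem and the need for a prior proof of simple connectivity. A
constructive treatment of that last point was given recently by
Lazovskis \cite{lazovskis}.

The proof below replaces these steps by two facts. The map $q$ is
trivial on homotopy groups (\S\ref{basic}), and every cell of
$\sub{n}X$ lifts through $q$ (\S\ref{decomp}). Once the $r$-skeleton of
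$X$ is shrunk to a point, the lift of an $(r+1)$-cell becomes a sphere
in $X^n$, and $q$ kills it (\S\ref{connect}). All $n\geq 3$ and all
$r\geq 0$ are treated at once. The resulting bound equals that of
\cite{ms} for $n=3$; we do not recover their better bound for $n\geq 4$.

Neither fact is new in itself. The first is a form of the idempotence
argument of \cite{handel} and \cite[\S3.4.1]{bd}, and a version of it
is the last step in the proof of \cite[Proposition 4.4]{ks}. The second
comes from Mostovoy's simplicial model (see \cite[\S3]{tuffley} and
\cite[\S3]{ms}; compare \cite[\S3]{ks}). Our contribution is the
observation that together they already give the theorem. We prove both
in full, assuming only textbook properties of CW complexes and geometric
realization.

In \S\ref{three}, which is not needed for Theorem \ref{main}, we use
the first fact to correct a statement in \cite{ks} about the torus.

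\section{Basic Constructions}\label{basic}

A map $c:X\to X'$ induces a map $\sub{n}c:A\mapsto c(A)$. Homotopic maps
induce homotopic maps, because $q\times\mathrm{id}_{[0,1]}$ is a
quotient map. If $X$ is based at $x_0$, we base $X^n$ at
$(x_0,\ldots,x_0)$ and $\sub{n}X$ at $\{x_0\}$.

\begin{lemma}\label{kill}
For any based space $X$, any $n\geq 3$ and any $m\geq 1$, the
homomorphism $q_*:\pi_m(X^n)\to\pi_m(\sub{n}X)$ is trivial.
\end{lemma}

\begin{proof}
Let $a:S^m\to X$ be a based map, and consider the three maps
$$(a,x_0,x_0,\ldots,x_0),\qquad (x_0,a,x_0,\ldots,x_0),\qquad
(a,a,x_0,\ldots,x_0)$$
from $S^m$ to $X^n$. In $\pi_m(X^n)=\pi_m(X)^n$ the third is the
product of the first two. Since $n\geq 3$, composition with $q$ turns
all three into the same map $s\mapsto\{a(s),x_0\}$. Its class $u$
therefore satisfies $u=u\cdot u$, so $u=1$. Thus $q_*$ is trivial on the
first factor of $\pi_m(X)^n$, and by symmetry on every factor.
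\end{proof}

The next lemma is Tuffley's \cite{tuffley}, and is needed only when $X$
is infinite.

\begin{lemma}\label{compact}
If $X$ is a simplicial complex, every compact set $C\subset\sub{n}X$
lies in the subspace $\sub{n}L$ for some finite subcomplex $L$.
\end{lemma}

\begin{proof}
If $U\subset X$ is open or closed, so is $q^{-1}(\sub{n}U)=U^n$, and
hence $\sub{n}U$ is an open or closed subspace of $\sub{n}X$. Now cover
$\bigcup_{A\in C}A$ by open sets of $X$. As $U$ runs over their finite
unions, the open sets $\sub{n}U$ form a directed cover of $C$, so one
of them contains $C$. Hence $\bigcup_{A\in C}A$ is compact, and lies in
a finite subcomplex $L$.
\end{proof}

\section{Cell Decomposition}\label{decomp}

We use three standard properties of the realization $|K|$ of a
simplicial set $K$ (see \cite{milnor} and \cite[\S\S14, 16]{may}). It is
a CW complex whose characteristic maps are the maps $\Delta^k\to|K|$
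given by the non-degenerate simplices. Realization preserves colimits.
If $K$ is finite, the projections induce a homeomorphism
$|K^n|\cong|K|^n$.

\begin{proposition}\label{cells}
Let $L$ be a finite simplicial complex. Then $\sub{n}L$ has a CW
structure in which the characteristic map of each $k$-cell has the form
$q\circ(a_1,\ldots,a_n)$, where $a_1,\ldots,a_n:\Delta^k\to L$ are
simplicial maps.
\end{proposition}

\begin{proof}
Order the vertices of $L$. Then $L=|K|$, where $K_k$ is the set of
weakly order-preserving simplicial maps $\Delta^k\to L$. Let $\sub{n}K$
be the simplicial set with $k$-simplices $\sub{n}(K_k)$, the faces and
degeneracies acting elementwise.

For a set $Z$, the set $\sub{n}Z$ is obtained from $Z^n$ by the
identifications
$$(z_{\alpha(1)},\ldots,z_{\alpha(n)})\sim
(z_{\beta(1)},\ldots,z_{\beta(n)}),\qquad z\in Z^n,$$
where $\alpha,\beta$ are self-maps of $\{1,\ldots,n\}$ with the same
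image. Indeed, two tuples with the same set of entries are related in
this way by any $z$ that begins by listing that set without repetition.
So $\sub{n}Z$ is the coequalizer of
$\coprod_{(\alpha,\beta)}Z^n\rightrightarrows Z^n$, and the same holds
when $Z$ is a space or a simplicial set. Realization carries this
diagram for $K$ to the diagram for $L$. It therefore identifies
$|K^n|\to|\sub{n}K|$ with $q:L^n\to\sub{n}L$. Finally, every $k$-simplex
of $\sub{n}K$ is the image of a $k$-simplex $(a_1,\ldots,a_n)$ of $K^n$.
\end{proof}

\section{Connectivity}\label{connect}

\begin{proof}[Proof of Theorem \ref{main}]
Every CW complex is homotopy equivalent to a simplicial complex
\cite[Theorem 2C.5]{hatcher}, so we may assume that $X$ is one. Fix a
vertex $x_0$. As $X$ is $r$-connected, the inclusion of its $r$-skeleton
$X^{(r)}$ is homotopic to the constant map at $x_0$. Extending the
homotopy over $X$ gives a map
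$$c:X\to X\qquad\text{with}\qquad c\simeq\mathrm{id},\quad
c(X^{(r)})=\{x_0\}.$$

Let $f:S^i\to\sub{n}X$ be any map, with $0\leq i\leq r+1$. By Lemma
\ref{compact} its image lies in $\sub{n}L$ for a finite subcomplex $L$.
By cellular approximation we may assume that it lies in the
$(r+1)$-skeleton $Y$ of the CW structure of Proposition \ref{cells}. Let
$g:Y\to\sub{n}X$ be the restriction of $\sub{n}c$. Then
$f\simeq g\circ f$, so it is enough to show that $g$ is null-homotopic.

The composite of $g$ with the characteristic map of a $k$-cell is
\begin{equation}\label{lift}
\Delta^k\xrightarrow{\ (ca_1,\ldots,ca_n)\ }X^n
\xrightarrow{\ q\ }\sub{n}X .
\end{equation}
Each $a_j$ is simplicial, so $ca_j$ sends the $r$-skeleton of
$\Delta^k$ to $x_0$. If $k\leq r$, the map \eqref{lift} is therefore
constant at $\{x_0\}$. If $k=r+1$, its first arrow sends
$\partial\Delta^{k}$ to the basepoint and so represents an element of
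$\pi_{r+1}(X^n)$. By Lemma \ref{kill}, the map \eqref{lift} is then
homotopic rel $\partial\Delta^{k}$ to the constant map at $\{x_0\}$.
These homotopies, one for each $(r+1)$-cell, fit together with the
stationary homotopy on the $r$-skeleton of $Y$ to give a null-homotopy
of $g$.
\end{proof}

\begin{remark}
The hypothesis $n\geq 3$ was used once, to make $x_0$ an entry of the
third tuple in Lemma \ref{kill}. It is necessary, since $\sub{1}S^2=S^2$
and $\sub{2}S^2\cong\mathbb{CP}^2$ are not $2$-connected.
\end{remark}

\section{The Three Fold Finite Subset Space}\label{three}

Write $j:X\to\sub{3}X$ for the inclusion $x\mapsto\{x\}$.

\begin{corollary}
For the torus $T=S^1\times S^1$, the map $j:T\to\sub{3}T$ is
null-homotopic.
\end{corollary}

\begin{proof}
Lemma \ref{kill}, applied to the diagonal $S^1\to(S^1)^3$, gives a
homotopy $h_t:S^1\to\sub{3}S^1$ with $h_0(x)=\{x\}$ and
$h_1(x)=\{x_0\}$. The map $\sub{3}(S^1)\times S^1\to\sub{3}T$,
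$(A,y)\mapsto A\times\{y\}$, is continuous because
$q\times\mathrm{id}_{S^1}$ is a quotient map. So
$(x,y)\mapsto h_t(x)\times\{y\}$ deforms $j$ to the map
$(x,y)\mapsto\{(x_0,y)\}$. The homotopy
$(x,y)\mapsto\{x_0\}\times h_t(y)$ then deforms this map to a constant.
\end{proof}

\begin{remark}
In the February 2009 arXiv version of \cite{ks}, Theorem 1.2 asserts
that this map is non-trivial in homology. The Mayer--Vietoris
calculation in \S5.2 there takes $H_2(T\times T)$ to be $\mathbb Z^2$
rather than $\mathbb Z^6$, and so misses some relations. This does not
concern the other assertions of that theorem, nor the connectivity
theorem.
\end{remark}

\end{document}
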